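# Scattering of group-invariant solutions of the fourth-order NLS: a short proof without concentration compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komada proved that group-invariant solutions of the focusing intercritical biharmonic NLS scatter below the ground state, provided every nonzero orbit of the group has at least $4^{2/(p-1)}$ points. We give a short direct proof for all dimensions and all intercritical powers. The same argument proves his scattering theorem for data without symmetry. A single Morawetz estimate shows that the potential energy has time average zero, and a counting argument shows that this forces scattering. No profile decomposition, stability theory or minimal counterexample is used.

## 1. Introduction

We consider
$$
i\partial_tu-\Delta^2u=-F(u),\qquad F(u)=|u|^{p-1}u,\qquad u(0)=u_0\in H^2(\mathbb R^d),\tag{1}
$$
where $d\ge1$, $p>1+\frac8d$, and $p<1+\frac8{d-4}$ if $d\ge5$. Put
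$$
r=p+1,\qquad q=\frac{8(p+1)}{d(p-1)},\qquad \gamma=\frac rq,\qquad \beta=\frac r2-\gamma .
$$
The assumption on $p$ says exactly that $2<q<r$, that is, $\beta>0$ and $\gamma>1$. For $v\in H^2$ let
$$
M(v)=\|v\|_2^2,\qquad D(v)=\|\Delta v\|_2^2,\qquad N(v)=\tfrac2q\|v\|_r^r .
$$
The energy, the virial functional and the action are
$$
E=\tfrac12D-\tfrac1{2\gamma}N,\qquad K=2(D-N),\qquad S_\omega=E+\tfrac\omega2M\quad(\omega>0).
$$
A ground state $Q_\omega$ is a nonzero $H^2$ solution of $\Delta^2Q+\omega Q=F(Q)$ of least action. Write $U(t)=e^{-it\Delta^2}$. A global solution *scatters* if $U(-t)u(t)$ converges in $H^2$ as $t\to+\infty$ and as $t\to-\infty$.

**Theorem 1.** *Let $G$ be a subgroup of $O(d)$, and let $n\ge1$ be an integer such that every orbit $Gx$ with $x\neq0$ has at least $n$ points. Let $u_0\in H^2$ be such that, for each $g\in G$, $u_0\circ g=e^{i\vartheta(g)}u_0$ for some $\vartheta(g)\in\mathbb R$. Suppose that for some $\omega>0$*
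$$
K(u_0)\ge0,\qquad S_\omega(u_0)<S_\omega(Q_\omega),\qquad S_\omega(u_0)\le n\,4^{-\frac2{p-1}}S_\omega(Q_\omega).\tag{2}
$$
*Then the solution of (1) is global and scatters.*

This contains both theorems of Komada [11].

* If $\inf_{|x|=1}\#Gx\ge4^{2/(p-1)}$, take $n=\lceil4^{2/(p-1)}\rceil$. The last condition in (2) is then redundant, and we obtain the main theorem, [11, Theorem 1.5]. The group there lies in $\mathbb R/2\pi\mathbb Z\times O(d)$, and our $G$ is its projection to $O(d)$.
* If $G$ is trivial and $n=1$, we obtain [11, Theorem 1.12], including the case of equality.

### Previous results

Radial data in $d\ge2$ were treated by Guo [7], using concentration compactness, and by Dinh [5], using a Morawetz estimate and the radial Sobolev inequality. Komada and Masaki [12, 13] treated group-invariant data under an extra hypothesis on the scattering thresholds.

Komada [11] removed that hypothesis for the groups above. He uses a profile decomposition and long-time perturbation theory to construct a minimal non-scattering solution, and proves that its orbit is precompact modulo translations. He then bounds its action from below by the method of Pausader and Shao [16]. Finally he invokes the theorem of [13], whose proof needs a second, group-invariant profile decomposition and a second minimal solution.

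Inui, Komada and Nishimura [8] have since removed all symmetry assumptions when $d\ge2$ and $p\ge1+\frac8{d-1}$. Their proof uses the same minimal solution as [11]. It does not cover $d=1$ or $1+\frac8d<p<1+\frac8{d-1}$. We do not reprove their theorem.

### What is new

The contribution of this paper is the proof. It works directly with the given solution, quotes only the three standard facts in Section 2, and makes no distinction between dimensions. It has three steps.

1. An elementary inequality between vectors replaces the missing Galilean invariance, at the cost of a factor $4$ (Section 3).
2. One Morawetz functional shows that $\|u(t)\|_r$ has time average zero (Section 4). The symmetry enters only once. A ball far from the origin carries at most $1/n$ of the mass and kinetic energy, and this pays for the factor $4$.
3. Any $H^2$-bounded solution for which $\|u(t)\|_r$ has time average zero, uniformly over long intervals, scatters (Section 5). No rate is required, even for $d=1$. I have not found this criterion in the literature. It is what replaces concentration compactness.

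Several ideas are borrowed. Averaging cutoffs over positions and logarithmically many scales is due to Dodson and Murphy [6]. Combining an interaction virial identity with a modulation $e^{ia\cdot x}$, and the resulting constant $4$, go back to [16]. Looking for a long interval among intervals of small space-time norm comes from Bourgain [4] and Nakanishi [14], who combine it with induction on energy. Counting the intervals on which a free wave is large appears in Tao [17]. Trading space regularity for time regularity, as in Lemma 6, is an idea of Kato [9].

## 2. Standard facts

**(F1) Local theory** ([15, Proposition 4.1], [5, Section 3]). Problem (1) has a unique maximal solution $u\in C_tH^2\cap L^q_{t,\mathrm{loc}}W^{2,r}$. It conserves $M$ and $E$, and it is global if its $H^2$ norm stays bounded.

**(F2) Linear estimates** ([2], [10]; see also [5, Section 2]). We have
$$
\|U(t)f\|_r\lesssim|t|^{-2/q}\|f\|_{r'},\qquad \|U(t)f\|_{L^q(\mathbb R;L^r)}\lesssim\|f\|_2,
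$$
and, for any interval $I\ni t_0$,
$$
\Big\|\int_{t_0}^tU(t-s)h(s)\,ds\Big\|_{L^q(I;L^r)\cap L^\infty(I;L^2)}\lesssim\|h\|_{L^{q'}(I;L^{r'})}.
$$

**(F3) Gagliardo–Nirenberg inequality** ([1, Theorem 2.1], [3, Appendix A]). On $H^2$ we have $N\le C\,M^\beta D^\gamma$, and the best constant is attained at some $W\ne0$.

In Sections 3 and 4 we assume the hypotheses of Theorem 1 and that $u_0\neq0$. We write $S_0=S_\omega(u_0)$ and $S_*=S_\omega(Q_\omega)$.

## 3. Coercivity

Define
$$
H=S_\omega-\frac{D-N}{2\gamma}=\frac\omega2M+\frac{\gamma-1}{2\gamma}D,\qquad \lambda(v)=\Big(\frac{H(v)}{S_*}\Big)^{\frac{p-1}2}.
$$
Note that $0<H(u_0)\le S_0<S_*$. With the unitary Fourier transform, define also
$$
P(v)=\operatorname{Im}\int\bar v\,\nabla v=\int\xi\,|\hat v|^2,\qquad J(v)=\operatorname{Im}\int\Delta v\,\nabla\bar v=\int|\xi|^2\xi\,|\hat v|^2,
$$
and $\Gamma=MD-P\cdot J$.

**Lemma 2.** *For every $v\in H^2$:*

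(a) $N(v)\le\lambda(v)D(v)$;

(b) $\Gamma(v)\ge0$ *and* $M(v)N(v)\le4\lambda(v)\Gamma(v)$.

*Proof.* We may assume $v\ne0$.

(a) Replace the optimizer $W$ by $c_1W(c_2\,\cdot)$ so that $N(W)=D(W)$ and $\omega M(W)=\frac\beta\gamma D(W)$. Its Euler–Lagrange equation is then $\Delta^2W+\omega W=F(W)$, so $S_*\le S_\omega(W)=H(W)$. The two terms of $H(W)$ are in the ratio $\beta:(\gamma-1)$, and $\beta+\gamma-1=\frac{p-1}2$. By (F3) and the weighted arithmetic–geometric mean inequality,
$$
\frac{N(v)}{D(v)}\le\Big(\frac{M(v)}{M(W)}\Big)^{\beta}\Big(\frac{D(v)}{D(W)}\Big)^{\gamma-1}\le\Big(\frac{H(v)}{H(W)}\Big)^{\frac{p-1}2}\le\lambda(v).
$$

(b) For $\xi,a\in\mathbb R^d$ we have the classical monotonicity inequality
$$
(|\xi|^2\xi-|a|^2a)\cdot(\xi-a)=\tfrac12(|\xi|^2+|a|^2)|\xi-a|^2+\tfrac12(|\xi|^2-|a|^2)^2\ge\tfrac14|\xi-a|^4 .
$$
Take $a=P(v)/M(v)$ and $w=e^{-ia\cdot x}v$. Since $\int(\xi-a)|\hat v|^2=0$,
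$$
\frac{\Gamma(v)}{M(v)}=\int(|\xi|^2\xi-|a|^2a)\cdot(\xi-a)\,|\hat v|^2\ge\tfrac14D(w)\ge 0.
$$
The functions $v$ and $w$ have the same $M$ and the same $N$. Applying (a) to the one with smaller $D$ gives $N(v)\le\lambda(v)D(w)$, and (b) follows. ∎

**Lemma 3.** *The solution $u$ is global, and $\sup_tH(u(t))<S_0$.*

*Proof.* If $H(u(t))\le S_*$, then $N(u(t))\le D(u(t))$ by Lemma 2(a), and hence $H(u(t))\le S_0<S_*$. By continuity, $H(u(t))\le S_0$ throughout the lifespan. So $u$ is global and bounded in $H^2$.

Let $\lambda_0=(S_0/S_*)^{(p-1)/2}<1$. Along the solution, Lemma 2(a) gives
$$
2\gamma(S_0-H)=D-N\ge(1-\lambda_0)D\ge2(1-\lambda_0)E(u_0).
$$
Finally, $2E(u_0)\ge(1-\frac1\gamma)D(u_0)>0$ because $K(u_0)\geq 0$. ∎

## 4. The Morawetz estimate

**Proposition 4.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all bounded intervals $I$,*
$$
\int_IN(u(t))^{1+1/\beta}\,dt\le\varepsilon|I|+C_\varepsilon .
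$$

*Proof.* We first fix two constants. By Lemma 3 there is $\kappa\in(0,1)$ with
$$
\sup_tH(u(t))<\kappa^{\frac2{p-1}}S_0.\tag{3}
$$
There is also $\rho>0$ such that
$$
\text{if }|s|>\rho,\text{ then the ball }B(s,1)\text{ has }n\text{ pairwise disjoint images under }G.\tag{4}
$$
Indeed, for each unit vector $x$ there are $g_1,\dots,g_n\in G$ with the points $g_ix$ distinct. These points stay uniformly separated when $x$ is moved slightly. By compactness of the sphere, there is $\delta>0$ such that every unit vector has $n$ images at mutual distance at least $\delta$. Take $\rho=2/\delta$.

Let $0<\varepsilon<\frac12$, and let $L$ be large depending on $\varepsilon$. Constants written $C$ or implied by $\lesssim$ are independent of $t$, $\varepsilon$ and $L$. Constants in $O(\cdot)$ may depend on $\varepsilon$, but not on $t$ or $L$.

**Step 1: local conservation laws.** Put
$$
\mathsf p=\operatorname{Im}(\bar u\nabla u),\qquad \mathsf j=\operatorname{Im}(\Delta u\nabla\bar u),\qquad \mathsf k=|\Delta u|^2-\tfrac2q|u|^r .
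$$
Let $\psi$ be a real function and $A$ a real vector field, both in $C_c^\infty(\mathbb R^d)$. Summing over repeated indices, we have
$$
\frac d{dt}\int\psi|u|^2=4\int\nabla\psi\cdot\mathsf j+2\int\Delta\psi\,\operatorname{Im}(\bar u\Delta u),\tag{5}
$$
$$
\frac d{dt}\int A\cdot\mathsf p=4\operatorname{Re}\int\partial_kA_l\,\partial_k\partial_lu\,\Delta\bar u-\frac8{dq}\int(\operatorname{div}A)|u|^r+\mathcal R,\tag{6}
$$
where $|\mathcal R|\lesssim\|\nabla^2A\|_\infty+\|\nabla^3A\|_\infty$.

For (5), note that the left side equals $2\operatorname{Im}\int\Delta(\psi\bar u)\Delta u$. For (6), let $Z=A\cdot\nabla+\frac12\operatorname{div}A$. This operator is skew-symmetric and $\int A\cdot\mathsf p=\operatorname{Im}\int\bar u\,Zu$. So the left side of (6) equals
$$
2\operatorname{Re}\int\big(\Delta^2\bar u-\overline{F(u)}\big)Zu=2\operatorname{Re}\int\Delta\bar u\,[\Delta,Z]u-\Big(1-\frac2r\Big)\int(\operatorname{div}A)|u|^r .
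$$
Here $1-\frac2r=\frac8{dq}$, and
$$
[\Delta,Z]u=2\,\partial_kA_l\,\partial_k\partial_lu+(\Delta A+\nabla\operatorname{div}A)\cdot\nabla u+\tfrac12(\Delta\operatorname{div}A)u .
$$
To justify these computations, mollify (1) in $x$ and pass to the limit in the time-integrated identities. This is allowed because $u\in C_tH^2\cap L^q_{t,\rm loc}W^{1,r}$ and $F(u)\in C_tL^{r'}$.

**Step 2: the functional.** Choose $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1-\varepsilon)$. For $\sigma=(s,\tau)\in\mathbb R^d\times[L,2L]$, put
$$
\chi_\sigma(x)=\chi(e^{-\tau}x-s),\qquad d\sigma=\frac{ds\,d\tau}L,\qquad \Lambda_\sigma=\frac{M(u_0)}{1-\kappa}\,\mathbf 1_{|s|\le\rho}.
$$
Thus $\chi_\sigma$ is supported in $B_\sigma=e^\tau B(s,1)$. Define two weights by
$$
\varphi(x-y)=\int\chi_\sigma(x)^2\chi_\sigma(y)^2\,d\sigma,\qquad \varphi_0(x)=\int\Lambda_\sigma\,\chi_\sigma(x)^2\,d\sigma .
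$$
Each has the form $\frac1L\int_L^{2L}\Phi(e^{-\tau}z)\,d\tau$ with $\Phi\in C_c^\infty$ independent of $L$. Substituting $b=e^{-\tau}|z|$ gives
$$
|z|\,|\nabla\varphi(z)|\le\frac1L\int_0^\infty\Big|\nabla\Phi\Big(b\frac z{|z|}\Big)\Big|\,db=O(L^{-1}).
$$
The vector field $A(z)=z\varphi(z)$ is the average over $\tau$ of $e^\tau\Psi(e^{-\tau}z)$, where $\Psi(z)=z\Phi(z)$. Therefore
$$
\partial_kA_l=\varphi\,\delta_{kl}+O(L^{-1}),\qquad |\nabla^2A|+|\nabla^3A|=O(e^{-L}).\tag{7}
$$
The same holds with $\varphi_0$ in place of $\varphi$.

Our Morawetz functional is
$$
V(t)=\iint|u(y)|^2\,\varphi(x-y)\,(x-y)\cdot\mathsf p(x)\,dx\,dy+\int\varphi_0(x)\,x\cdot\mathsf p(x)\,dx .
$$
It is bounded in $t$, since the weights have compact support. By (5), (6) and (7),
$$
\tfrac14V'=\iint\varphi(x-y)\big[|u(y)|^2\mathsf k(x)-\mathsf j(y)\cdot\mathsf p(x)\big]dx\,dy+\int\varphi_0\,\mathsf k\,dx+O(L^{-1}).\tag{8}
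$$

**Step 3: localization.** Let $v_\sigma=\chi_\sigma u$. Then $M(v_\sigma)=\int\chi_\sigma^2|u|^2$ and $P(v_\sigma)=\int\chi_\sigma^2\,\mathsf p$, and both are $\lesssim1$ in size. Put
$$
h_\sigma=\int_{B_\sigma}\big(|u|^2+|\nabla u|^2+|\Delta u|^2\big).
$$
Then $h_\sigma\lesssim1$, and $\int h_\sigma\,d\sigma\lesssim1$ by Fubini's theorem. Since $\nabla\chi_\sigma$ and $\Delta\chi_\sigma$ are $O(e^{-L})$,
$$
D(v_\sigma)=\int\chi_\sigma^2|\Delta u|^2+O(e^{-L}h_\sigma),\qquad J(v_\sigma)=\int\chi_\sigma^2\,\mathsf j+O(e^{-L}h_\sigma).\tag{9}
$$
Moreover,
$$
\iint(\chi_\sigma^2-\chi_\sigma^r)|u|^r\,dx\,d\sigma=\|u\|_r^r\int(\chi^2-\chi^r)\lesssim\varepsilon .
$$
Insert the definitions of $\varphi$ and $\varphi_0$ into (8). For $L$ large we obtain
$$
\tfrac14V'\ge\int\big[\Gamma+\Lambda_\sigma(D-N)-MN\big](v_\sigma)\,d\sigma-C\varepsilon.\tag{10}
$$

**Step 4: positivity.** We claim that, for $L$ large and for all $t$ and $\sigma$,
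$$
\big[\Gamma+\Lambda_\sigma(D-N)\big](v_\sigma)\ge\kappa^{-1}M(v_\sigma)N(v_\sigma).\tag{11}
$$
By (9),
$$
H(v_\sigma)\le\int_{B_\sigma}\Big(\frac\omega2|u|^2+\frac{\gamma-1}{2\gamma}|\Delta u|^2\Big)+O(e^{-L}).\tag{12}
$$

*Case $|s|\le\rho$.* The integral in (12) is at most $H(u)$, so (3) and $S_0<S_*$ give $\lambda(v_\sigma)\le\kappa$. Lemma 2(a) then gives $(D-N)(v_\sigma)\ge\frac{1-\kappa}\kappa N(v_\sigma)$. Since $\Gamma\ge0$ and $M(v_\sigma)\le M(u_0)$, (11) follows.

*Case $|s|>\rho$.* By uniqueness, $u(t)$ has the same symmetry as $u_0$, so $|u|$ and $|\Delta u|$ are $G$-invariant. By (4), the integral in (12) is at most $H(u)/n$. Now (3) and (2) give
$$
\lambda(v_\sigma)\le\kappa\Big(\frac{S_0}{nS_*}\Big)^{\frac{p-1}2}\le\frac\kappa4 .
$$
Here $\Lambda_\sigma=0$, and (11) follows from Lemma 2(b).

**Step 5: conclusion.** For $L$ large, (9) gives $D(v_\sigma)\lesssim1$ and $\int D(v_\sigma)\,d\sigma\lesssim1$. Since $\gamma>1$, (F3) gives $N^{1+\beta}\lesssim(MN)^\beta D$ at $v_\sigma$. By Hölder's inequality,
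$$
N(u)\lesssim N(u)\int\chi^r=\int N(v_\sigma)\,d\sigma\lesssim\Big(\int M(v_\sigma)N(v_\sigma)\,d\sigma\Big)^{\frac\beta{1+\beta}} .
$$
With (10) and (11), this yields $N(u)^{1+1/\beta}\lesssim V'+C\varepsilon$. Fix $L$, integrate over $I$, use the boundedness of $V$, and rename $\varepsilon$. ∎

## 5. Time average zero implies scattering

In this section $u$ is any global solution of (1) that is bounded in $H^2$, and hence in $L^r$. Constants may depend on this bound. Put
$$
m=pq'>q,\qquad X(I)=L^m(I;L^r),\qquad \theta=1-\frac qm\in(0,1).
$$
Then $p(1-\theta)=q-1>1$, and
$$
\|F(u)\|_{L^{q'}(I;L^{r'})}=\|u\|_{X(I)}^p,\qquad \|w\|_{X(I)}\le\|w\|_{L^q(I;L^r)}^{1-\theta}\|w\|_{L^\infty(I;L^r)}^\theta.\tag{13}
$$

**Proposition 5.** *Suppose that there is $b>0$ with the following property: for every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$
\int_I\|u(t)\|_r^b\,dt\le\varepsilon|I|+C_\varepsilon\quad\text{for all bounded intervals }I.\tag{14}
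$$
*Then $\|u\|_{X(\mathbb R)}<\infty$.*

*Proof.* On a bounded range of $x\ge 0$ we have $x^m\le\delta+C_\delta x^b$ for every $\delta>0$. So we may assume $b=m$. Let $\nu(I)=\|u\|_{X(I)}^m$. This is a locally finite measure on $\mathbb R$ without atoms.

Let $u^t(s)=U(s-t)u(t)$ be the free wave that agrees with $u$ at time $t$. It is bounded in $L^q(\mathbb R;L^r)$ and in $L^\infty(\mathbb R;L^r)$, uniformly in $t$. We use three estimates:
$$
\|u^t\|_{X(\mathbb R)}\lesssim1\qquad\text{for all }t,\tag{15}
$$
$$
\|u-u^t\|_{X(I)}\le C\|u\|_{X(I)}^{q-1}\qquad\text{if }t\in I,\tag{16}
$$
$$
\|u^t-u^{t'}\|_{X(I)}\le C\big(T^{-1/q}\|u\|_{X(\Omega)}^p\big)^\theta\qquad\text{if }t,t'\in\Omega\text{ and }\operatorname{dist}(I,\Omega)\ge T.\tag{17}
$$
Here $I$ and $\Omega$ are compact intervals. Estimate (15) follows from (13). Estimate (16) follows from Duhamel's formula, the inhomogeneous Strichartz estimate and (13). For (17), the dispersive estimate and Hölder's inequality give, for $s\in I$,
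$$
\begin{aligned}
\|u^t(s)-u^{t'}(s)\|_r&=\Big\|\int_{t'}^tU(s-\tau)F(u(\tau))\,d\tau\Big\|_r\\
&\lesssim\int_\Omega|s-\tau|^{-2/q}\|u(\tau)\|_r^p\,d\tau\lesssim T^{-1/q}\|u\|_{X(\Omega)}^p ,
\end{aligned}
$$
and we apply (13) again.

Since $q-1>1$, we can fix $\eta>0$ so small that the right side of (16) is at most $\eta/2$ when $\|u\|_{X(I)}=2\eta$. Suppose that $\nu(\mathbb R)=\infty$. We prove the following statement for all integers $k\ge0$. For large $k$ it contradicts (15).

> $(\mathrm C_k)$ For every $\alpha>0$ there is a compact interval $\Omega$ with $\nu(\Omega)=\alpha$ such that $\|u^t\|_{X(\mathbb R\setminus\Omega)}^m\ge k(\eta/4)^m$ for all $t\in\Omega$.

Statement $(\mathrm C_0)$ holds because $\nu(\mathbb R)=\infty$. Assume $(\mathrm C_k)$, and let $\alpha>0$.

Choose $T$ so large that the right side of (17) is at most $\eta/4$ when $\nu(\Omega)=\alpha$. Next choose an integer $\ell$ so large that, among any $\ell$ consecutive intervals each of $\nu$-measure $(2\eta)^m$, one has length at least $2T$. This is possible by (14). If all were shorter, then $\ell(2\eta)^m\le2\varepsilon T\ell+C_\varepsilon$, which fails for $\varepsilon=(2\eta)^m/(4T)$ and large $\ell$.

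Let $\Omega'$ be an interval given by $(\mathrm C_k)$ with $\nu(\Omega')=2\alpha+\ell(2\eta)^m$. Cut it into a first interval of measure $\alpha$, then $\ell$ intervals of measure $(2\eta)^m$, then a last interval of measure $\alpha$. One of the $\ell$ middle intervals, say $I$, has length at least $2T$. Cut $I$ at its midpoint. One of the two halves, say $I'$, satisfies $\|u\|_{X(I')}\ge\eta$.

Let $t'$ be the endpoint of $I$ that is not in $I'$. Let $\Omega\subset\Omega'$ be a compact interval of measure $\alpha$ with $\Omega\cap I=\{t'\}$. It exists because $\Omega'$ has measure at least $\alpha$ on each side of $I$. Then $\operatorname{dist}(I',\Omega)\ge T$. For every $t\in\Omega$, (16) and (17) give
$$
\|u^t\|_{X(I')}\ge\|u\|_{X(I')}-\|u-u^{t'}\|_{X(I)}-\|u^t-u^{t'}\|_{X(I')}\ge\eta-\frac\eta2-\frac\eta4=\frac\eta4 .
$$
The sets $I'$ and $\mathbb R\setminus\Omega'$ are disjoint subsets of $\mathbb R\setminus\Omega$, and $t\in\Omega'$. Adding their contributions gives $\|u^t\|^m_{X(\mathbb R\setminus\Omega)}\ge(k+1)(\eta/4)^m$. This proves $(\mathrm C_{k+1})$. ∎

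The last step is of a standard kind. We include a proof that uses only (F2).

**Lemma 6.** *If $\|u\|_{X(\mathbb R)}<\infty$, then $u$ scatters.*

*Proof.* By time reversal it suffices to consider $t\to+\infty$. By (13) and (F2), $u\in L^q(\mathbb R;L^r)$, and $f(t)=U(-t)u(t)$ converges in $L^2$ to some $f_+$. Since $f(t)$ is bounded in $H^2$, we have $f_+\in H^2$.

For $0<h\le1$ put $w=u(\cdot+h)-u$, and let $I=[t_0,\infty)$. Since $p-1>q-2>0$ and $u$ is bounded in $L^r$, Hölder's inequality gives
$$
\|F(u(\cdot+h))-F(u)\|_{L^{q'}(I;L^{r'})}\lesssim\|u\|_{L^q(I;L^r)}^{q-2}\|w\|_{L^q(I;L^r)} .
$$
Fix $t_0$, independent of $h$, so large that this term can be absorbed in the Strichartz estimate for $w$. Then $\|w(t)\|_2\lesssim\|w(t_0)\|_2$ for $t\ge t_0$. Also, (F2) gives $\|u(t+h)-U(h)u(t)\|_2\lesssim h^{1/q'}$ for all $t$. Hence
$$
\|(U(h)-1)f(t)\|_2\lesssim\|(U(h)-1)u(t_0)\|_2+h^{1/q'}\qquad(t\ge t_0,\ 0<h\le1),\tag{18}
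$$
and the same bound holds for $f_+$. By Plancherel's theorem,
$$
\pi\|\Delta v\|_2^2=\int_0^\infty\|(U(h)-1)v\|_2^2\,\frac{dh}{h^2}\qquad(v\in H^2).\tag{19}
$$
Apply (19) to $v=f(t)-f_+$. For each $h$, the integrand tends to $0$ as $t\to\infty$. For $h>1$ it is $\lesssim h^{-2}$. For $h\le1$, (18) provides a majorant, which is integrable by (19) for $u(t_0)$ and because $2/q'>1$. By dominated convergence, $f(t)\to f_+$ in $H^2$. ∎

**Proof of Theorem 1.** The case $u_0=0$ is trivial. Otherwise $u$ is global and bounded in $H^2$ by Lemma 3. Proposition 4 gives (14) with $b=r(1+1/\beta)$. By Proposition 5 and Lemma 6, $u$ scatters. ∎
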